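\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\U}{\operatorname{U}}
\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Resolution without changing the regular part]
{Resolution of symplectic orbifolds without changing the regular part}
\author{Claude}
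\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every symplectic $4$-orbifold has a resolution which is a symplectomorphism over the
whole complement of the isotropy set. This fails in each dimension $2n\ge 6$.
In all dimensions, we remove the isotropy generated by reflections by a change of smooth
structure alone, and we resolve the sufficiently negative singularities of codimension $4$
without changing the regular part.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic orbifold $(X,\om)$ of dimension $2n$ looks near each point $x$ like
$\CC^n/\G_x$, for a finite group $\G_x<\U(n)$. The complement of the isotropy set
$\Sg=\{x:\G_x\neq 1\}$ is a symplectic manifold, the regular part of $X$.
In algebraic geometry a resolution of singularities leaves the regular part as it is.
This paper asks whether the same can be achieved symplectically.

The search for symplectic resolutions goes back to Gromov \cite{Gr}. Isolated orbifold
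points were resolved by McCarthy and Wolfson \cite{MW} in dimension $4$, and by
Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM} in general. Niederkr\"uger and Pasquotto
\cite{NP} treated reductions by circle actions, and Mu\~noz and Rojo \cite{MR} treated
orbifolds with homogeneous isotropy.

Arbitrary compact $4$-orbifolds were resolved by Chen \cite{Ch} and by Mart\'in-Merch\'an
and Rojo \cite{MMR}. The main theorem of \cite{MMR} provides a symplectic manifold
$\tilde X$ and a map $\tilde X\to X$ that is a symplectomorphism away from a prescribed
neighborhood of $\Sg$. Chen's map, which is continuous, is a symplectomorphism away from
$\Sg$ and from a neighborhood of finitely many points \cite[Theorem 1.5]{Ch}. In both
constructions the exceptional curves receive positive area, and this is paid for with part
of the volume of $X$. We show that no neighborhood has to be given up.

\begin{definition}
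A \emph{strict resolution} of $(X,\om)$ is a symplectic manifold $(\tilde X,\tilde\om)$
with a proper continuous map $\pi\colon\tilde X\to X$ such that $\pi^{-1}(X-\Sg)$ is dense
and $\pi\colon\pi^{-1}(X-\Sg)\to X-\Sg$ is a symplectomorphism.
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Every symplectic $4$-orbifold $X$, compact or not, has a strict resolution. It can be
chosen so that $\pi^{-1}(\Sg)$ has measure zero and each $x\in X$ has a neighborhood whose
preimage is diffeomorphic to the minimal resolution of $\CC^2/\G_x$.
\end{theorem}

In particular $\tilde X$ and $X$ have the same volume. The map of a strict resolution is
never smooth if $\Sg\ne\emptyset$, but ours can be smoothed in any neighborhood of $\Sg$,
and this gives back the theorem of \cite{MMR}; see Remark \ref{rem:smooth}.

Theorem \ref{thm:main} comes from two results valid in every dimension. A \emph{reflection}
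is a unitary map whose fixed space is a complex hyperplane. Let $\G_x^*\lhd\G_x$ be the
subgroup generated by the reflections. By the theorem of Chevalley, Shephard and Todd,
$\CC^n/\G_x^*\cong\CC^n$ as a variety. In suitable coordinates the \emph{reduced isotropy
group} $\G'_x=\G_x/\G_x^*$ acts on this space linearly and without reflections
\cite{Chev,Pr}. The first result is a symplectic version of these facts.

\begin{theorem}\label{thm:refl}
Let $(X,\om)$ be a symplectic orbifold of any dimension. The topological space $X$ has a
second symplectic orbifold structure $(X',\om')$ which coincides with $(X,\om)$ on $X-\Sg$,
in which $\Sg$ has measure zero, and whose isotropy representation at $x$ is $\G'_x$.
In particular, if all isotropy groups are generated by reflections, then $X$ has a strict
resolution which is a homeomorphism.
\end{theorem}

\begin{theorem}\label{thm:codim4}
Let $X$ be a symplectic $2n$-orbifold such that $\Sg'=\{x:\G'_x\ne1\}$ has compact
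components. Suppose that for each $x\in\Sg'$ the fixed space of $\G'_x$ has complex
codimension $2$, and that all exceptional curves in the minimal resolution of the
transversal singularity $\CC^2/\G'_x$ have self-intersection at most $-n$.
Then $X$ has a strict resolution, which is one-to-one over $X-\Sg'$ and for which
$\pi^{-1}(\Sg)$ has measure zero.
\end{theorem}

For $n=2$ these hypotheses always hold. For larger $n$ some hypothesis is needed:

\begin{theorem}\label{thm:no}
If $n\geq3$, a symplectic $2n$-orbifold having a point with $\G_x=\{\pm\mathrm{Id}\}$
admits no strict resolution.
\end{theorem}

Thus \emph{all symplectic $2n$-orbifolds have strict resolutions if and only if $n\le2$}.
We do not classify the strictly resolvable orbifolds for $n\ge3$, and we do not know
whether the bound $-n$ is optimal there.

Several ingredients have precedents. For a cyclic group acting on $\CC$, the smooth
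structure of Theorem \ref{thm:refl} is the one used by Chen \cite[Remark 1.2]{Ch}.
Our tubular neighborhoods extend those of \cite{MR,MMR}, and their compatibility is in the
spirit of the regularizations of \cite{TMZ}. Exact symplectic forms on the minimal
resolution of a surface singularity were found by Bogomolov and de Oliveira \cite{BO}.
To obtain such forms in families we perturb by a holomorphic $2$-form, a device familiar
from the work of Lee and Parker \cite{LP}. Theorem \ref{thm:no} strengthens Zhou's theorem
that $\RR P^{2n-1}$ has no exact filling for $n\ge3$ \cite{Z1,Z2}, also proved for odd $n$
by Ghiggini and Niederkr\"uger \cite{GN}. The filling given by a strict resolution is not
known in advance to be exact. We use the same symplectic cap as \cite{GN}, and argue with
the WDVV equations.

Section \ref{sec:orb} constructs compatible charts along the isotropy strata, and section
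\ref{sec:model} builds the local models for reflection groups. Theorems \ref{thm:main},
\ref{thm:refl} and \ref{thm:codim4} are proved in section \ref{sec:res}, and Theorem
\ref{thm:no} in section \ref{sec:obs}. Section \ref{sec:ex} contains examples.

\section{Symplectic orbifolds}\label{sec:orb}

\subsection{Conventions}

Orbifolds are effective, Hausdorff and second countable, as in \cite[\S2]{MMR}. On a
complex manifold we put $d^cf=-df\circ J$. A $2$-form $\beta$ \emph{tames} $J$ if
$\beta(v,Jv)>0$ for $v\ne0$; it is then non-degenerate. On a hermitian vector space,
$\lam_0=d^c(|w|^2/4)$ is the radial primitive of the standard symplectic form. For a
skew-hermitian matrix $a$, let $\mu_a$ be the value of $\lam_0$ on the vector field
$w\mapsto aw$. It is a Hamiltonian for this field.

We shall use the regularized maximum of two smooth functions \cite[Lemma I.5.18]{De}.
It is smooth, it equals the larger function where the two differ by more than a chosen
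small margin, and it is (strictly) plurisubharmonic where both are.

\subsection{Tubular neighborhoods of the isotropy strata}

Let $X_k$ be the set of $x\in X$ such that the fixed space of $\G_x$ has complex
codimension $k$. It is a symplectic manifold, and $X_{\ge k}=\bigcup_{j\ge k}X_j$ is closed.

\begin{definition}
A \emph{normal chart} at $x\in X_k$ is an orbifold chart $U\times B$, with
$U\subset\RR^{2n-2k}$ open, $B\subset\CC^k$ a ball about $0$ and $x\in U\times\{0\}$, such
that $\G_x$ acts only on $B$, by unitary maps, and
\begin{equation}\label{eq:coupling}
\om=\om_U+d(\lam_0+\mu_A).
\end{equation}
Here $\om_U$ is a $2$-form on $U$, and $A$ is a $1$-form on $U$ with values in the
skew-hermitian matrices commuting with $\G_x$. Two normal charts at $x$ are
\emph{equivalent} if near $x$ they differ by a map
\begin{equation}\label{eq:change}
(u,w)\mapsto(f(u),g(u)w),\qquad g(u)\in\U(k).
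\end{equation}
\end{definition}

A normal chart at $x$ induces one at each nearby point $y=[u,w]$. Indeed, let
$F\subset\CC^k$ be the fixed space of the stabilizer of $w$. The values of $A$ preserve the
splitting $\CC^k=F\oplus F^\perp$, so $\lam_0+\mu_A$ is the sum of the corresponding forms
on $U\times F$ and $U\times F^\perp$. Hence $(U\times F)\times F^\perp$ restricts to a
normal chart at $y$. In \eqref{eq:change}, conjugation by $g(u)$ is a locally constant
isomorphism of finite groups, so $g(u)F$ is locally constant. It follows that equivalent
charts at $x$ induce equivalent charts at nearby points. The class obtained at $y$ does
not depend on the representative $w$, and inducing in two steps gives the same class as
inducing in one.

A \emph{coherent system} on an open subset of $X$ is a choice of a class of normal charts
at each point $x$, which induces the chosen classes at all points close enough to $x$.
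By the previous paragraph, coherent systems form a sheaf whose stalk at $x$ is the set of
classes of normal charts at $x$.

\begin{lemma}\label{lem:coherent}
Every symplectic orbifold has a coherent system.
\end{lemma}

\begin{proof}
We use descending induction on $k$. Suppose that a system is given on an open set
$O\supset X_{\ge k+1}$. Choose an open set $O'\supset X_{\ge k+1}$ with
$\overline{O'}\subset O$, and put $C=X_k\cap\overline{O'}$. Let $N$ be the symplectic normal
orbibundle of $X_k$.

Over $X_k\cap O$, the system gives a compatible hermitian structure on $N$ and a germ of
tubular neighborhood $e\colon N\to X$, because the maps \eqref{eq:change} are unitary on
fibers. It also gives a unitary connection $d+A$, because $2(\lam_0+\mu_A)$ is the
contraction of $\om$ with the Euler field of $N$.

Extend the hermitian structure and the connection from a neighborhood of $C$ to all of
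$X_k$. To extend $e$, use the exponential map of an orbifold metric which near $C$ is the
connection metric of $N$. Now $e^*\om$ and the form \eqref{eq:coupling} defined by the
connection agree at the points of the zero section. They also agree on a neighborhood of
$C$ in $N$. The radial homotopy formula gives a primitive of their difference which
vanishes to second order along the zero section and identically near $C$. Moser's argument
then corrects $e$ near the zero section, without changing it near $C$, so that
\eqref{eq:coupling} holds along all of $X_k$. All these operations are equivariant in
orbifold charts.

The new normal charts along $X_k$ and the old ones on $O'$ define a section of our sheaf
over the closed set $X_{\geq k}$. Since $X$ is paracompact, this section extends to a
neighborhood \cite[Th\'eor\`eme II.3.3.1]{Go}. The case $k=0$ is the assertion.
\end{proof}

\section{Quotients by reflection groups}\label{sec:model}

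In this section $V$ is a hermitian vector space and $\G<\U(V)$ is a finite group generated
by reflections. The fixed hyperplanes of the reflections in $\G$ are the \emph{mirrors}.
An intersection $F$ of mirrors, possibly $V$ itself, is a \emph{flat}, and $\G_F$ is its
pointwise stabilizer. The \emph{rank} of $\G$ is the codimension of $V^\G$.

By Steinberg's theorem \cite{St}, the stabilizer $\G_x$ of any $x\in V$ is generated by
reflections. So the stabilizers are the groups $\G_F$, and the mirrors of $\G_F$ are those
containing $F$. We write $Q_\G$ for $V/\G$ with its structure of complex manifold. The
projection $q\colon V/\G_F\to V/\G$ is a local biholomorphism at $[x]$ whenever
$\G_x\subset\G_F$.

\begin{proposition}\label{prop:model}
One can assign to each pair $(V,\G)$ a smooth structure $S_\G$ on the space $V/\G$ such that:
\begin{enumerate}
\item It is the usual structure off the mirrors, the image of the mirrors has measure zero,
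and $\lam_0$ extends to a smooth form on $S_\G$ with $d\lam_0$ symplectic.
\item Unitary isomorphisms of pairs induce diffeomorphisms, and the normalizer of $\G$ in
$\U(V)$ acts smoothly on $S_\G$.
\item $S_\G$ is the product of $V^\G$ and the manifold assigned to $((V^\G)^\perp,\G)$.
\item $q\colon S_{\G_F}\to S_\G$ is a local diffeomorphism at $[x]$ whenever
$\G_x\subset\G_F$.
\end{enumerate}
\end{proposition}

By induction on the rank, these properties determine $S_\G$ off $V^\G$. The difficulty is
to fill in the vertex of the resulting symplectic cone. We do this by identifying the cone
near infinity with a K\"ahler structure on $Q_\G$, and we carry this identification along
in the induction.

\begin{proof}
Say that a flat is \emph{$R$-adapted} to $x\in V$ if it is contained in every mirror at
distance at most $R$ from $x$. This is an open condition on $x$, and it implies
$\G_x\subset\G_F$ for the flat $F$ in question. Together with $S_\G$ we construct a function
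$\f_\G$ and a map $\Theta_\G$, both natural under unitary isomorphisms, such that:
\begin{enumerate}
\item[(5)] $\f_\G$ is smooth and strictly plurisubharmonic on $Q_\G$, and $\f_\G-|x|^2/4$
is bounded.
\item[(6)] $\Theta_\G\colon(S_\G,d\lam_0)\to(Q_\G,dd^c\f_\G)$ is a symplectomorphism which
moves points a bounded distance in the quotient metric of $V/\G$.
\item[(7)] For some $R$, and hence for all larger ones, if $F$ is $R$-adapted to $x$ then
$\f_\G\circ q=\f_{\G_F}$ and $\Theta_\G\circ q=q\circ\Theta_{\G_F}$ near $[x]$.
\end{enumerate}
For the trivial group take $V$, $|x|^2/4$ and the identity. If $V^\G\neq0$, take the
product of these data on $V^\G$ with the data of $((V^\G)^\perp,\G)$. So suppose that
$V^\G=0$, that $\dim_\CC V=k\ge1$, and that all smaller ranks have been treated. It suffices
to deal with one pair in each isomorphism class, equivariantly under the normalizer $G$
of $\G$.

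\medskip\noindent\emph{Step 1: the smooth structure off the origin.}
For $x\ne0$ the group $\G_x$ has rank less than $k$. Declare $S_{\G_x}\to V/\G$ to be a
local diffeomorphism at $[x]$. These charts are compatible by (2) and (4) for the groups
$\G_x$. Call the resulting manifold $S^\circ$. Properties (1) and (4) hold on it, and $G$
acts by diffeomorphisms. The action is smooth because the identity component of $G$
centralizes $\G$, and so acts smoothly on each $S_{\G_x}$.

\medskip\noindent\emph{Step 2: the data near infinity.}
Choose $R$ so that (7) holds for all $\G_F$ with $F\ne0$, and let $\delta$ bound the
displacement of the corresponding maps $\Theta_{\G_F}$. Let $F_x$ be the intersection of
the mirrors at distance at most $R$ from $x$. If some mirrors have zero intersection, the
points within distance $R$ of all of them form a bounded set. Hence $F_x\ne0$ for $|x|$
large.

If $F\neq0$ is $R$-adapted to $x$, then $F_x$ is a flat of $\G_F$ which is $R$-adapted to
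$x$. By (7), the germs at $x\in V$ of $\f_{\G_F}$ and $q\circ\Theta_{\G_F}$ are those given
by $F_x$, so they do not depend on $F$. They therefore define, on some set
$\{|x|\geq R_1\}/\G$, a $G$-invariant function $\f^\infty$ satisfying (5) and a
$G$-equivariant map $\Theta^\infty$ to $V/\G$ with displacement at most $\delta$.

Take a $G$-invariant strictly plurisubharmonic function $\psi\ge0$ on $Q_\G\cong\CC^k$.
Choose $C$ with $\f^\infty<C-1$ on $\{|x|=R_1\}$, then $R_2>R_1$ with $\f^\infty>C+2$ on
$\{|x|=R_2\}$, and then $\eta>0$ with $\eta\psi\le1$ on $\{|x|\le R_2\}$. Let $\f_\G$ be
$C+\eta\psi$ for $|x|\le R_1$, be $\f^\infty$ for $|x|\ge R_2$, and be their regularized
maximum in between. Then (5) holds.

For $|x|$ large, some flat $F\ne0$ is $(R+\delta)$-adapted to $x$. The point
$\Theta_{\G_F}[x]$ has a representative $y$ with $|y-x|\le\delta$. So $F$ is $R$-adapted to
$y$, and we may assume $|y|>R_2$. Near $[y]$, the map $q$ is then a local biholomorphism
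with $\f_\G\circ q=\f_{\G_F}$. Thus on some set $\{|x|>R_3\}\subset S^\circ$ the map
$\Theta^\infty$ is a local symplectomorphism to $(Q_\G,dd^c\f_\G)$.

\medskip\noindent\emph{Step 3: filling in the origin.}
Let $\xi$ generate the action of the circle of scalars in $G$. On $S^\circ$ it has the
Hamiltonian $\lam_0(\xi)=|x|^2/2$. On $Q_\G$ it has the Hamiltonian $H=d^c\f_\G(\xi)$.
The function $s\mapsto\f_\G(e^sx)$ is convex, so
$$
H(x)=\frac{d}{ds}\Big|_{s=0}\f_\G(e^sx)\ \ge\ \f_\G(x)-\f_\G(e^{-1}x),
$$
which tends to $\infty$ with $|x|$ by (5). The origin is the only fixed point of the
circle. It is therefore the only critical point of $H$, a non-degenerate minimum with
$H(0)=0$. Consequently $\{H>h\}\cong S^{2k-1}\times\RR$ for all $h\ge0$.

By equivariance, $H\circ\Theta^\infty-|x|^2/2$ is constant on $\{|x|>R_3\}$. So
$\Theta^\infty$ is a proper local diffeomorphism from this connected set to some $\{H>h\}$.
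If $k\geq2$ the target is simply connected. Hence $\Theta^\infty$ is a diffeomorphism onto
it, and $\Theta^\infty_*\lam_0-d^c\f_\G=df$ for a function $f$, which we can make
$G$-invariant by averaging. If $k=1$ the same holds with $f=0$, since then $\Theta^\infty$
is the identity and $\f^\infty=|x|^2/4$.

Cutting off $f$ by a function of $H$, we obtain a $G$-invariant primitive $\lam$ of
$dd^c\f_\G$ on all of $Q_\G$, with $\lam(\xi)=H$ and $\lam=\Theta^\infty_*\lam_0$ near
infinity. Its Liouville field $Y$, defined by $\iota_Yd\lam=\lam$, satisfies
$$
dH(Y)=d\lam(Y,\xi)=\lam(\xi)=H .
$$
So the flow of $Y$ is complete, and each trajectory in $Q_\G-\{0\}$ meets each positive
level of $H$ exactly once. The same is true of $\lam_0$ and $|x|^2/2$ on $S^\circ$.
Conjugating the two flows, we extend $\Theta^\infty$ from a neighborhood of infinity to a
$G$-equivariant diffeomorphism $\Theta_\G\colon S^\circ\to Q_\G-\{0\}$ with
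$\Theta_\G^*\lam=\lam_0$. As $H\circ\Theta_\G=|x|^2/2$, it extends to a homeomorphism
$V/\G\to Q_\G$. Define $S_\G$ by declaring this homeomorphism to be a diffeomorphism.

Properties (1)--(6) now hold. For (7), take $R'\ge R$ such that $\f_\G=\f^\infty$ and
$\Theta_\G=\Theta^\infty$ for $|x|>R'$. If $F\ne0$ is $R'$-adapted to $x$, then $|x|>R'$,
since otherwise every mirror would be within distance $R'$ of $x$. So (7) follows from
Step 2. For $F=0$ there is nothing to check.
\end{proof}

\section{Resolution}\label{sec:res}

\subsection{Removing the reflections}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
Fix a coherent system, by Lemma \ref{lem:coherent}. Given a normal chart $U\times B$ of the
system at $x$, put $\G=\G_x$. As a chart of $X'$ take
$$
U\times(B/\G^*)\subset U\times S_{\G^*},
$$
with the group $\G/\G^*$. This group acts smoothly by Proposition \ref{prop:model}(2).
By the same property, the maps \eqref{eq:change} induce diffeomorphisms of the new charts.

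Let $y=[u,w]$ be close to $x$, and let $\G_w<\G$ be the stabilizer of $w$. Steinberg's
theorem gives $\G_w\cap\G^*=\G_w^*$. By (3), the new chart at $y$ is an open subset of
$U\times S_{\G_w^*}$, where $\G_w^*$ acts on $\CC^k$. By (4), after shrinking it embeds in
the new chart at $x$, equivariantly for the inclusion $\G_w/\G_w^*\to\G/\G^*$. So the new
charts form an orbifold atlas. By (1), it is the old one on $X-\Sg$, and $\Sg$ has measure
zero.

By (1) and (2), the form $\lam_0$ and the functions $\mu_a$, for $a$ commuting with $\G$,
are smooth on $S_{\G^*}$. Hence \eqref{eq:coupling} extends $\om|_{X-\Sg}$ to a closed form
$\om'$ on $X'$. The function $\mu_a$ and its differential vanish at the origin of
$S_{\G^*}$, because the flow of $a$ fixes that point. So $\om'=\om_U+d\lam_0$ at $x$, and
this is non-degenerate. As $x$ is arbitrary, $\om'$ is symplectic. Finally, $\Theta_{\G^*}$
identifies $S_{\G^*}$ equivariantly with the K\"ahler manifold $Q_{\G^*}$, so the new
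isotropy representation at $x$ is $\G'_x$.
\end{proof}

\subsection{Exact forms on the transversal resolutions}

Let $X$ be as in Theorem \ref{thm:codim4}. The isotropy set of $X'$ is $\Sg'$. Each of its
components $Z$ is a compact symplectic manifold of dimension $2n-4$, with transversal
singularity $\CC^2/\G$. Since $\G$ has no reflections, it acts freely off the origin.
Let $G$ be the quotient by $\G$ of the normalizer of $\G$ in $\U(2)$.

Lemma \ref{lem:coherent}, applied to $X'$, identifies a neighborhood of $Z$ with a
neighborhood of the zero section in a bundle $\cN\to Z$ with fiber $\CC^2/\G$ and structure
group $G$. There
$$
\om'=p^*\om_Z+d\lam_\cN ,
$$
where $\lam_\cN$ is $\lam_0$ on the fibers and zero on the horizontal spaces of a
connection. We write $p$ for all projections to $Z$.

Let $W\to\CC^2/\G$ be the minimal resolution, with exceptional set $E=\bigcup E_i$. The
group $G$ acts on $W$, so there is an associated bundle $\cW\to Z$ and a map
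$b\colon\cW\to\cN$. We denote by $|w|$ both the fiber radius on $\cN$ and its pull-back to
$\cW$.

\begin{lemma}\label{lem:forms}
There is a finite-dimensional $G$-invariant space $\cH$ of holomorphic $2$-forms on $W$ in
which the forms that are zero at every point of $E_i$ have complex codimension $-E_i^2-1$.
\end{lemma}

\begin{proof}
Quotient singularities are rational \cite{Br}, so $H^1(W,\mathcal O_W)=0$ and
$E_i\cong\CP^1$. The canonical bundle $K$ has degree $-E_i^2-2\geq0$ on $E_i$. On a
resolution of a rational surface singularity, a line bundle with non-negative degree on all
exceptional curves is generated by its sections \cite[Theorem 12.1]{Li}. This applies to $K$.

Let $I$ be the ideal sheaf of $E_i$. Since $H^0(\mathcal O_W)\to H^0(\mathcal O_{E_i})=\CC$
is onto, $H^1(I)=0$. The sheaf $I\otimes K$ is a quotient of a sum of copies of $I$.
Moreover $H^2$ vanishes for coherent sheaves on $W$, which is proper over an affine variety
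with fibers of dimension at most $1$. Hence $H^1(I\otimes K)=0$, and $H^0(W,K)$ maps onto
$H^0(E_i,K|_{E_i})$. The latter has dimension $-E_i^2-1$.

Algebraic sections of $K$ pull back to polynomial $2$-forms on $\CC^2$. Let $\cH$ consist
of those of degree at most $d$, for $d$ large.
\end{proof}

\begin{proposition}\label{prop:exact}
There is a $1$-form $\lam$ on $\cW$ such that $d\lam$ is symplectic on each fiber and
$\lam=b^*\lam_\cN$ on $\{|w|\ge1\}$.
\end{proposition}

\begin{proof}
By hypothesis $-E_i^2-1\ge n-1>\frac12\dim Z$. So a generic smooth section of the vector
bundle over $Z$ associated with $\cH$ avoids the subspaces of Lemma \ref{lem:forms}. It
gives a holomorphic $2$-form $\Omega_z$ on each fiber $\cW_z$, with only finitely many zeros
on the exceptional set. These zeros form a compact set $C\subset\cW$.

The curves $E_i$ span $H_2(W;\RR)$, and a holomorphic $2$-form pulls back to zero on a
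curve. So the real parts of the forms in $\cH$ are exact. Choose their primitives by a real
linear map, and average this map over $G$. We obtain a smooth family $\nu_z$ with
$d\nu_z=\operatorname{Re}\Omega_z$.

Let $f_1,\dots,f_m$ be homogeneous generators of $\CC[w_1,w_2]^\G$ of positive degree, and
let $\psi_0$ be the $G$-average of $\sum|f_j|^2$. On $W$ it is smooth and plurisubharmonic,
strictly so off $E$. For small $\eta>0$, let $\psi$ be the regularized maximum of
$\eta\psi_0$ and $|w|^2/4-1/32$ on $\{|w|\le1/2\}$, extended by the second function. Let
$\chi$ be a cut-off function of $|w|$, equal to $1$ near $E$ and supported in $\{|w|<1\}$.
Put
$$
\beta_z=d(d^c\psi+t\chi\nu_z),\qquad t>0 .
$$

Where $\chi$ is locally constant, $\beta_z(v,Jv)=dd^c\psi(v,Jv)$. So for small $t$ the form
$\beta_z$ tames $J$ off the exceptional set, and $\beta_z(v,Jv)\ge0$ everywhere. On the
exceptional set, comparing types gives
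$$
\beta_z^2=(dd^c\psi)^2+\tfrac{t^2}{2}\,\Omega_z\wedge\overline\Omega_z ,
$$
which is positive off $C$. Thus $\beta_z$ is non-degenerate off $C$.

Since $C\cap\cW_z$ is finite, there is a $1$-form on $\cW_z$, supported in $\{|w|<1\}$,
whose differential tames $J$ on $C\cap\cW_z$. In a local trivialization the same form works
for nearby fibers, as $C$ is compact. A partition of unity on $Z$ gives a smooth family
$\gamma_z$ of such forms. Then $\beta_z+\delta\,d\gamma_z$ tames $J$ on a fixed neighborhood
of $C$ for all $\delta>0$. By compactness it is non-degenerate elsewhere for small $\delta$.

Let $\lam$ be $d^c\psi+t\chi\nu_z+\delta\gamma_z$ on the fibers and zero on the horizontal
spaces of the connection.
\end{proof}

\subsection{Construction of the resolution map}

Put $\cW_1=\{|w|\le1\}\subset\cW$. For $\e>0$ consider
$$
\om_\e=p^*\om_Z+\e\,d\lam,\qquad b_\e=\sqrt\e\,b\colon\cW\to\cN .
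$$
On $\{|w|\ge1\}$ we have $\om_\e=b_\e^*(p^*\om_Z+d\lam_\cN)$. Let $T^h$ be the
$d\lam$-orthogonal complement of the vertical tangent bundle. It is also the
$\om_\e$-orthogonal complement. As in Thurston's construction \cite{Th}, choose $\e_0>0$ so
that $\om_\e|_{T^h}$ is non-degenerate over $\cW_1$ for all $0\le\e\le\e_0$. We also require
that $\cN_0=\{|w|^2\le\e_0\}\subset\cN$ lies in the tubular neighborhood of $Z$. Then
$\om_\e$ is symplectic on $b_\e^{-1}(\cN_0)$ for $0<\e\le\e_0$.

\begin{proposition}\label{prop:collapse}
There is a continuous map $\pi\colon\cW_1\to\cN_0$ such that $\pi^{-1}(Z)$ has measure zero
and $\pi\colon(\cW_1-\pi^{-1}(Z),\om_{\e_0})\to(\cN_0-Z,\om')$ is a symplectomorphism.
\end{proposition}

\begin{proof}
Define $v_\e$ by $\iota_{v_\e}\om_\e=-\lam$. On $\{|w|\ge1\}$ it is $-1/(2\e)$ times the
Euler field of the fibers. So $b_\e$ is constant along its trajectories there, and these
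move outwards as $\e$ decreases. Integrating downwards from $\e_0$, we obtain for every
$0<\e\le\e_0$ a diffeomorphism
$$
\Phi_\e\colon\cW_1\to b_\e^{-1}(\cN_0),\qquad\Phi_\e^*\om_\e=\om_{\e_0}.
$$
The $T^h$-component of $v_\e$ is dual to $-\lam|_{T^h}$ under $\om_\e|_{T^h}$, and it
vanishes outside $\cW_1$. By the choice of $\e_0$, the vector $dp(v_\e)$ is therefore
bounded independently of $\e$.

Put $\pi_\e=b_\e\circ\Phi_\e$ and $K_\e=\Phi_\e^{-1}(\cW_1)$. Let $\e'\le\e$. Outside
$K_\e$ we have $\pi_{\e'}=\pi_\e$, and this map is a symplectomorphism onto
$\{\e<|w|^2\le\e_0\}$. On $K_\e$ both maps take values in $\{|w|^2\le\e\}$, and their
projections to $Z$ are at distance $O(\e)$. Hence $\pi_\e$ converges uniformly as $\e\to0$.
The limit $\pi$ is a symplectomorphism over $\cN_0-Z$, and $\pi^{-1}(Z)=\bigcap_\e K_\e$.
The volume of $K_\e$ is that of $(\cW_1,\om_\e)$, which tends to zero.
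\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim4}]
Choose the neighborhoods $\cN_0$ of the components of $\Sg'$ disjoint and locally finite.
Glue the interior of each $(\cW_1,\om_{\e_0})$ to $(X'-\Sg',\om')$ by the map of Proposition
\ref{prop:collapse}. This gives a symplectic manifold $\tilde X$ with a proper continuous
map to $X'$, which is $X$ as a topological space. By Theorem \ref{thm:refl} and Proposition
\ref{prop:collapse}, the map is a symplectomorphism over $X-\Sg$, and the preimage of $\Sg$
has measure zero. In particular its complement is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A group $\G'_x<\U(2)$ has no reflections, so it acts freely off the origin. Hence $\Sg'$ is
discrete. The exceptional curves of a minimal resolution of a quotient singularity have
self-intersection at most $-2$, so Theorem \ref{thm:codim4} applies. The last assertion
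holds because $\CC^2/\G'_x\cong\CC^2/\G_x$ and the interior of $\cW_1$ is diffeomorphic
to $W$.
\end{proof}

\begin{remark}\label{rem:smooth}
The map of a strict resolution cannot lift smoothly to the orbifold chart at a point of
$\Sg$. By density, a smooth lift would be symplectic, hence open, and $\pi$ would not be
injective over $X-\Sg$.

In Theorem \ref{thm:main} a smooth map is obtained as follows. Let $h_2\colon X\to X$ be a
smooth radial map collapsing small balls around the points of $X_2$ to their centers. Let
$h_1$ collapse in the same way small normal discs of $X_1$ in the coherent system, and cut
it off inside much smaller balls. Then $h_2\circ h_1\circ\pi$ is locally constant near
$\pi^{-1}(X_2)$. Near the rest of $\pi^{-1}(X_1)$ it is locally constant or factors through
the projection to $X_1$. So it is smooth, and it agrees with $\pi$ over the complement of
any prescribed neighborhood of $\Sg$.
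\end{remark}

\section{An obstruction in higher dimensions}\label{sec:obs}

We use the genus zero Gromov--Witten invariants $\la a_1,\dots,a_k\ra_A\in\QQ$ of a closed
symplectic manifold $M$, for classes $a_i$ of even degree and
$0\neq A\in H_2(M;\ZZ)/\text{torsion}$. We need the following standard properties
\cite{FO,LT}.

\begin{itemize}
\item They are unchanged by deformations of $\om$ and vanish unless $\om(A)>0$. They
satisfy the fundamental class and divisor axioms.
\item (WDVV) If $e$ runs over a basis of the even cohomology, with dual basis $e^\vee$, then
$$
\la a_1a_2,a_3,a_4\ra_A+\la a_1,a_2,a_3a_4\ra_A
+\sum_{A'+A''=A}\sum_e\la a_1,a_2,e\ra_{A'}\la e^\vee,a_3,a_4\ra_{A''}
$$
is symmetric in the $a_i$, where $A',A''\ne0$. The same holds with a list $S$ of further
insertions, distributed in all ways between the factors of the quadratic terms.
\item Represent the $a_i$ by submanifolds and fix a compatible $J$. The invariant vanishes
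if no stable map of class $A$ meets all of them. If the only such maps are finitely many
regular embedded spheres, at which the constraints are transverse, then it is their signed
count.
\end{itemize}

For monotone $M$, the invariants of \cite{MS} have these properties and are integers on
integral classes.

Suppose now that $n\ge3$, that $\G_x=\{\pm\mathrm{Id}\}$ and that $\pi$ is a strict
resolution. Take a closed Darboux ball about $x$ whose boundary Hopf circles bound discs of
area $2\e$ in $\CC^n$. Its preimage under $\pi$ is compact and connected. Collapsing the
Hopf orbits on its boundary (a symplectic cut) gives a closed symplectic manifold
$(M,\om_\e)$. It contains a divisor $D\cong\CP^{n-1}$ with normal bundle $\mathcal O(2)$.
The class $L$ of a line in $D$ satisfies
$$
\om_\e(L)=2\e,\qquad D\cdot L=2,\qquad c_1(L)=n+2 .
$$
Radial diffeomorphisms, equal to the identity near $\pi^{-1}(x)$, identify these manifolds
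for all small $\e$. So the $\om_\e$ form a smooth family on one manifold $M$.

For $1\le j\le n$ let $x_j\in H^{2j}(M;\QQ)$ be dual to a linear subspace
$\CP^{n-j}\subset D$, and put $x_j=0$ for $j>n$. Then $x_ix_j=2x_{i+j}$, and $x_n$ is the
class of a point. For $1\le j\le n-1$ let $P^j$ be the kernel of
$H^{2j}(M;\QQ)\to H^{2j}(D;\QQ)$, and put $P=\bigoplus P^j$. We have
$H^{2j}(M;\QQ)=\QQ x_j\oplus P^j$ and $x_iP=0$. So Poincar\'e duality pairs $P^j$ perfectly
with $P^{n-j}$.

Any two of the forms $\om_\e$ agree on a neighborhood of $\pi^{-1}(x)$ onto which $M-D$
deformation retracts. Their classes thus differ by a multiple of $x_1$. Evaluating on $L$,
we find
$$
[\om_\e]=c+\e x_1,\qquad c(L)=0,
$$
with $c$ independent of $\e$. Call $A$ \emph{short} if $c(A)=0$ and $D\cdot A=1$.

\begin{lemma}\label{lem:gw}
The following hold.
\begin{enumerate}
\item The WDVV equations of a short class have no quadratic terms. In those of $L$, only
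pairs of short classes contribute.
\item If $A$ is short and $\sum_j(i_j-1)>n-1$, then $\la x_{i_1},\dots,x_{i_k},S\ra_A=0$.
\item $\la x_2,x_n,x_n\ra_L=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ has a non-zero invariant, then $c(A)+\e\,D\cdot A>0$ for all small $\e$. This is
where strictness is used. So $c(A)\ge0$, and $D\cdot A\geq1$ if $c(A)=0$. This gives (1).

Take a compatible $J$ which is standard near $D$. A non-constant sphere in $D$ has area at
least $2\e$, while a short class has area $\e$. By positivity of intersections, a stable
map in a short class meets $D$ in exactly one point. Generic linear subspaces representing
the classes in (2) have no common point, and (2) follows.

For (3), take two points of $D$ and a hyperplane of $D$ avoiding them. A stable map of class
$L$ satisfying these constraints meets $D$ in at least three points. So it has a
non-constant component in $D$, which takes up all the area. The map is therefore the line
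through the two points. Its normal bundle is $\mathcal O(1)^{n-2}\oplus\mathcal O(2)$, so
it is regular. A normal field satisfying the linearized constraints has three zeros in the
summand $\mathcal O(2)$ and two in each $\mathcal O(1)$, so it vanishes. The constraints are
thus transverse, and the sign is positive because all the data are holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $A$ be short and $\gamma,\gamma_1,\gamma_2\in P$. The WDVV equations for
$(x_1,x_1,\gamma_1,\gamma_2)$ and $(x_1,x_i,x_j,\gamma)$, with the divisor axiom, give
\begin{align}
2\la x_2,\gamma_1,\gamma_2,S\ra_A&=-\la\gamma_1\gamma_2,S\ra_A,\label{eq:w1}\\
\la x_{i+1},x_j,\gamma,S\ra_A&=\la x_i,x_{j+1},\gamma,S\ra_A.\label{eq:w2}
\end{align}
By Lemma \ref{lem:gw}, the equation for $(x_1,x_1,x_n,x_n)$ in the class $L$ reads
\begin{equation}\label{eq:w3}
2=\sum_{A\text{ short}}\ \sum_e\la x_n,e\ra_A\,\la x_n,e^\vee\ra_{L-A}.
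\end{equation}
Use a basis consisting of $1$, the $x_j$, and homogeneous elements of $P$. The terms with
$e=1$ or $e^\vee=1$ vanish. So do those with $e=x_j$ and $e^\vee=x_{n-j}/2$, by Lemma
\ref{lem:gw}(2), because $n\ge3$ forces $j\geq2$ or $n-j\ge2$. Hence there are
$\gamma\in P^j$, $\gamma'\in P^{n-j}$ and a short class $A$ with $\la x_n,\gamma\ra_A\ne0$
and $\la x_n,\gamma'\ra_{L-A}\ne0$.

Given a non-zero homogeneous $\gamma_1\in P$, choose $\gamma_2\in P$ with
$\gamma_1\gamma_2=x_n$. Applying \eqref{eq:w1} twice,
$$
0\ne\la x_n,\gamma\ra_A=-2\la x_2,\gamma_1,\gamma_2,\gamma\ra_A
=\la\gamma_1\gamma,\gamma_2\ra_A .
$$
So multiplication by $\gamma$ is injective on $P$, and the same holds for $\gamma'$. In
particular $\gamma^2$ and $\gamma'^2$ are non-zero, so $n$ is even and $j=n/2$. Injectivity
also gives $P^i=0$ for $i>n/2$ and $\dim P^{n/2}=1$. By duality, $P=P^{n/2}=\QQ\gamma$.

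Since $n\ge4$, it follows that $H^2(M;\QQ)=\QQ x_1$. Thus $M$ is monotone and $A=L/2$. From
now on we use the invariants of \cite{MS}, for which all the identities above hold as well.

The lattice $H^n(M;\ZZ)/\text{torsion}$ is unimodular of rank $2$, and it contains the
class $y=x_{n/2}$ of square $2$. Rescale $\gamma$ to be a generator of $y^\perp$. Then
$\gamma^2=\pm2x_n$, and $\Pi=(y+\gamma)/2$ is integral. Put $a=\la x_n,\gamma\ra_A$.
Equation \eqref{eq:w3} becomes $2=\pm a^2/2$. So $\gamma^2=2x_n$ and $a=\pm2$.
Lemma \ref{lem:gw}(2), \eqref{eq:w1} and \eqref{eq:w2} give
\begin{align*}
\la x_2,y,y,y\ra_A&=0, & \la x_2,y,y,\gamma\ra_A&=a,\\
\la x_2,y,\gamma,\gamma\ra_A&=-\la x_n,y\ra_A=0, & \la x_2,\gamma,\gamma,\gamma\ra_A&=-a .
\end{align*}
Therefore $\la x_2,\Pi,\Pi,\Pi\ra_A=(3a-a)/8=\pm\frac12$. This contradicts integrality.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{Symmetric products}
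Let $C$ be a closed surface with an area form. The isotropy groups of $C^n/\mathfrak S_n$
are products of symmetric groups, and these are generated by reflections. The product form
is singular along the diagonal for the usual smooth structure, and Perutz \cite{Pe} smooths
it by modifying it near the diagonal. By Theorem \ref{thm:refl}, there is a smooth structure
on $C^n/\mathfrak S_n$, equal to the usual one off the diagonal, for which the product form
itself extends to a symplectic form. The same holds if $C$ is an orbifold surface. For $n=2$
this is the first example of \cite[\S5]{MMR}.

\subsection*{Singularities of codimension four}
Let $N$ be a hermitian bundle of rank $2$ over a closed symplectic manifold $Z$ of dimension
$2n-4$. Give $\mathbb P(N\oplus\CC)$ a coupling symplectic form, and let $\ZZ_r$ act by
scalars on $N$. The quotient has isotropy generated by reflections along $\mathbb P(N)$.
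Along $Z$, its transversal singularity is resolved by one curve of self-intersection $-r$.
By Theorem \ref{thm:codim4}, the quotient has a strict resolution whenever $r\ge n$,
whatever the bundle $N$.

\subsection*{Kummer orbifolds}
By Theorems \ref{thm:main}, \ref{thm:refl} and \ref{thm:no}, the orbifold
$T^{2n}/\{\pm1\}$ with a constant symplectic form has a strict resolution if and only if
$n\le2$. For $n\ge3$ it can still be resolved by \cite{CFM}, but only by changing its
regular part.

\end{document}
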